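\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\rD{{\rm D}}
\newcommand\ee{\varepsilon}
\newcommand\inn{{\rm int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Border-collision bifurcations from stable fixed points to an exact number of chaotic attractors of any unstable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable fixed point of a piecewise-smooth map can break into several chaotic attractors when it meets a switching manifold. We show that the number of attractors and their unstable dimension can both be prescribed. For all $n\ge2$, $1\le j\le n$, and $N\ge1$, there is an open set of parameters of the $n$-dimensional border-collision normal form at which a stable fixed point gives way to exactly $N$ transitive attractors, each with $j$ expanding and $n-j$ contracting directions. The result allows arbitrary $C^1$ higher order terms. If these terms have H\"older derivatives, then the limit set of almost every nearby orbit is one of the $N$ attractors. We also prove Simpson's conjecture that each of the trapping regions he obtained from products of skew tent maps holds only one attractor after perturbation.
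\end{abstract}

\section{Introduction}

A piecewise-smooth map consists of smooth pieces that meet along switching manifolds. A {\em border-collision bifurcation} (BCB) takes place when a change of parameter drives a fixed point into one of these manifolds. For continuous maps the local dynamics is described, to leading order, by a piecewise-linear family known as the border-collision normal form \cite{NuYo92,Di03}. See \cite{Si16} for the theory and its applications.

A single BCB can create a great deal. Glendinning \cite{Gl15} obtained a transition from a stable fixed point to an $n$-dimensional attractor by perturbing a normal form whose $n^{\rm th}$ iterate is a product of skew tent maps. In the plane, Wong and Yang \cite{WoYa19} obtained coexisting two-dimensional attractors, and Pumari\~no {\em et al.}~\cite{PuRo18} obtained at least $2^m$ strange attractors for any $m$. The closest work to ours is that of Simpson \cite{Si22}. Using skew tent maps with $k$ bands, he constructed an explicit number $N[k,n]$ of disjoint trapping regions on which an iterate is expanding, and showed that they survive higher order terms. For one unstable direction, Ghosh and Simpson \cite{GhSi24} established a robust chaotic attractor in every dimension, and Kucharski \cite{Ku26} studied transitivity and maximality of the attractor for planar perturbations of unimodal maps.

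The count in \cite{Si22} is a lower bound on the number of attractors. Uniqueness of the attractor in each trapping region is conjectured there, and attractors outside these regions are not excluded. The numbers $N[k,n]$ cover all positive integers when $n=2$, but for $n=3$ they are $1,2,3,6,9,\ldots$. Attractors with fewer than $n$ unstable directions are proposed in \cite{Si22} as a further problem.

Here we obtain an exact count, for every $N$, every $n\ge2$, and every unstable dimension $j$. We keep the product structure of \cite{Gl15} and the bands of \cite{Si22}, and add two constructions. For $j\ge2$ we put the skew tent map at a boundary crisis, and couple its copies so that the attractors are destroyed one at a time. For $j=1$ we put it at a degenerate period-doubling bifurcation, and couple two copies so that one becomes chaotic while the other contracts.

Several of our tools are adapted from elsewhere. Lemma \ref{le:growth} is a growth lemma of the kind used by Chernov \cite{Ch99}. Periodic turning points are a known obstacle to such estimates \cite{BlKe97}, and we handle them with a sum of reciprocal slopes, as in \cite{EsGo13}. The attractors are closures of unstable manifolds, as for the Lozi map \cite{Mi80}. The series \eqref{eq:Phi} is a version of the transversality sum for unimodal maps, see \cite{BaSm08}.

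The results are stated in \S\ref{sec:results}. In \S\ref{sec:tent}--\S\ref{sec:unique} we develop a criterion for a trapping region to hold a single attractor. In \S\ref{sec:reduce} we deal with higher order terms, surplus dimensions, and the stable fixed point. The two constructions occupy \S\ref{sec:crisis} and \S\ref{sec:flip}. The proofs are completed in \S\ref{sec:proof}, and \S\ref{sec:conc} lists what remains open.

\section{Main results}
\label{sec:results}

We study continuous maps on a neighbourhood of $0\in\R^n$ of the form
\begin{equation}
f(x;\mu)=\begin{cases}C_Lx+e_1\mu+E_L(x;\mu),&x_1\le0,\\ C_Rx+e_1\mu+E_R(x;\mu),&x_1\ge0.\end{cases}
\label{eq:f}
\end{equation}
Here $C_Lx=c^Lx_1+(x_2,\ldots,x_n,0)$ with $c^L\in\R^n$, and likewise for $C_R$. The terms $E_L$ and $E_R$ are $C^1$ and $o(|x|+|\mu|)$. Omitting them gives the normal form.

We use the maximum norm throughout. An orbit is {\em regular} if it avoids the switching manifold $x_1=0$. A {\em trapping region} is a non-empty compact set $T$ with $f(T)\subset\inn(T)$. By the {\em H\"older case} we mean that the derivatives of both pieces of $f$ are H\"older continuous in $x$. This covers $C^2$ pieces, and also the terms of order $\frac32$ that arise at grazing-sliding bifurcations.

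\begin{definition}
\label{df:att}
A trapping region $T$ {\em carries a chaotic attractor of index $j$} if it contains a compact set $\Lambda=f(\Lambda)$ with the following properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $\Lambda$ contains a $j$-dimensional Lipschitz disc, $f$ is transitive on $\Lambda$, and periodic points are dense in $\Lambda$.
\item The forward orbit of any non-empty open subset of $\inn(T)$ has $\Lambda$ in its closure.
\item Along any regular orbit in $T$, the tangent vectors in some $(n-j)$-dimensional subspace decay exponentially, and all others grow exponentially.
\item If $j=n$, then $\Lambda$ is the closure of its interior, and the points that eventually map into $\Lambda$ include an open dense subset of $\inn(T)$.
\item In the H\"older case, $\omega(x)=\Lambda$ for Lebesgue almost every $x\in\inn(T)$.
\end{enumerate}
\end{definition}

\begin{definition}
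\label{df:exact}
The map $f$ has {\em exactly $N$ chaotic attractors of index $j$} in a ball $\cB$ if $\cB$ contains $N$ disjoint trapping regions that carry such attractors $\Lambda_1,\ldots,\Lambda_N$, and the orbits of an open dense subset of $\cB$ enter these regions. In the H\"older case we also require that $\omega(x)\in\{\Lambda_1,\ldots,\Lambda_N\}$ for almost every $x\in\cB$.
\end{definition}

By property (ii), every trapping region in $\cB$ then contains some $\Lambda_i$. So $\cB$ cannot hold $N+1$ disjoint trapping regions.

\begin{theorem}
\label{th:main}
Let $n\ge2$, $1\le j\le n$, and $N\ge1$. There is a non-empty open set $U\subset\R^n\times\R^n$ such that every map \eqref{eq:f} with $(c^L,c^R)\in U$ admits a ball $\cB$ centred at $0$, and $\mu_0>0$, for which
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item if $\mu\in(-\mu_0,0)$, then $f$ has an asymptotically stable fixed point that attracts all of $\cB$, and
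\item if $\mu\in(0,\mu_0)$, then $f$ has exactly $N$ chaotic attractors of index $j$ in $\cB$.
\end{enumerate}
If $j<n$ and $n\ge3$, the set $U$ can be chosen so that the normal form is invertible.
\end{theorem}

The second theorem concerns the parameter values used in \cite{Si22}. Let
\begin{equation}
h(z)=\begin{cases}1+az,&z\le0,\\ 1-bz,&z\ge0,\end{cases}
\qquad g(u)=(u_2,\ldots,u_j,h(u_1)).
\label{eq:hg}
\end{equation}
The map $g$ is the $j$-dimensional normal form with $\mu=1$ and $(c^L,c^R)=(ae_j,-be_j)$, written in the coordinates $u=x+(0,1,\ldots,1)$. Under $g$ the $j$ coordinates follow separate orbits of $h$, which we call {\em strands}. For $k\ge2$ put
\begin{equation}
\Sigma=1+a+\cdots+a^{k-2},\qquad m=a^{k-1}b,\qquad M=a^{k-2}b^2,\qquad \nu=a^{k-2}b-\Sigma.
\label{eq:mM}
\end{equation}
The region $S_k$ of \cite{Si22} consists of the slopes $(a,-b)$ with $0<a<1$, $\nu>0$, and $m<1+\frac ab<m^2$.

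We use the following facts from \cite[\S6--\S9]{Si22}. In $S_k$ the map $h$ cyclically permutes $k$ disjoint intervals, its {\em bands}. The map $g$ permutes the $k^j$ products of bands, and the number of cycles of these boxes is
\[
N[k,j]=\frac1{kj}\sum_{d\mid j'}\varphi(d)\,k^{j/d},
\]
where $j'$ is the largest divisor of $j$ coprime to $k$ and $\varphi$ is Euler's function. Each cycle lies in a trapping region $T_v$ of $g$, formed from disjoint, slightly enlarged boxes. We take the enlargement to be small.

\begin{theorem}
\label{th:conj}
Let $k\ge2$, $(a,-b)\in S_k$, and $1\le j\le n$. There is a neighbourhood $U$ of $(ae_j,-be_j)$ in $\R^n\times\R^n$ such that conclusions (i) and (ii) of Theorem \ref{th:main} hold with $N=N[k,j]$ whenever $(c^L,c^R)\in U$ and $c^L_nc^R_n\ne0$.

If $j=n$, the trapping regions are the sets $T_v$, translated back to $x$-coordinates and scaled by $\mu$. If in addition $0$ is not a periodic point of $h$, then each attractor equals the intersection of the forward images of its trapping region.
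\end{theorem}

The case $j=n$ confirms the uniqueness conjecture of \cite{Si22} throughout $S_k$.

\section{Expansion in skew tent maps}
\label{sec:tent}

We say $h$ is of {\em type I} if, for some $k\ge2$,
\[
0<a<1,\qquad \nu>0,\qquad m\le1+\tfrac ab<m^2,\qquad (m-1)\nu<1-a\nu.
\]
This includes $S_k$, where the last inequality is part of \cite[Lemma 6.1]{Si22}. The bands are $I_0=[-\nu,(m-1)\nu]$ and $I_s=h^s(I_0)$, with $s$ taken modulo $k$. Here $I_1=[1-a\nu,1]$. The bands $I_2,\ldots,I_{k-1}$ are successive preimages of $I_0$ under the left piece of $h$, and lie to the left of $I_0$. Near $I_0$ the iterate $h^k$ equals
\begin{equation}
H(z)=-\nu+\max(-mz,Mz),
\label{eq:H}
\end{equation}
and $H$ maps $[-\nu,0]$ onto $I_0$. Let $\cO$ be the period-$k$ orbit of $p_0=-\nu/(1+m)$. By inverting the left piece of $H$ we see:
\begin{equation}
\text{any interior point of a band has a regular backward orbit that converges to $\cO$.}
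\label{eq:back}
\end{equation}

We say $h$ is of {\em type II} if $a=1$ and $b>2$. In this case we put $k=1$, $p_0=1/(1+b)$, and $\cO=\{p_0\}$.

Let $\varrho(z)$ equal $\frac1a$ for $z<0$, $\frac1b$ for $z>0$, and $\frac1a+\frac1b$ for $z=0$.

\begin{lemma}
\label{le:tent}
Let $h$ be of type I or II. Then
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $\prod_{s<t}\varrho(h^s(z))\to0$ as $t\to\infty$, uniformly on compact sets, and
\item the points whose orbits are regular and land on $\cO$ are dense in $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact set reaches the invariant interval $[1-b,1]$ in bounded time. There, split each orbit into blocks, made of one positive term followed by $i\ge0$ non-positive terms. A block contributes $1/(ba^i)$ to the product, times $1+\frac ab$ if it ends at $0$.

For type II the blocks have bounded length, and each contributes at most $(1+\frac1b)/b<1$. For type I we have $i\le k-1$, because $h^k(1)=1-a\nu>0$. So a block that avoids $0$ contributes at most $1/m<1$. A block that ends at $0$ is followed by the block $1,\ldots,-\nu$, and the two together contribute at most $(1+\frac ab)/m^2<1$. This proves (i).

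For (ii) we first show that every interval has an image with $p_0$ in its interior, by the usual length argument (compare \cite{VeGl90}). Consider type I. By (i) some image has $0$ in its interior, so we may start from an interval $K\subset I_0$. Suppose no $H^t(K)$ has $p_0$ in its interior. If $H^t(K)$ has $0$ in its interior, then $H^{t+1}(K)\subset[-\nu,p_0]$. These two steps therefore multiply the length by at least $m\cdot\frac{mM}{m+M}=m^2/(1+\frac ab)>1$. Any other step multiplies it by at least $m$. This is impossible inside $I_0$. For type II the same argument applies to $h$ itself, with the factor $b^2/(1+b)>1$; the other steps have factor $1$ or $b$, with boundedly many consecutive ones.

So some $h^t-p_0$ changes sign at a point of the given interval. This point has a regular orbit, since a point that reaches $0$ before time $t$ is a local extremum of $h^t$.
\end{proof}

\section{Growth of unstable discs}
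\label{sec:growth}

Fix $h$ of type I or II, a compact interval $J$, and $j\le n$. Write points of $\R^n$ as $(u,w)\in\R^j\times\R^{n-j}$. Let $\pi(u,w)=u$ and $X=J^j\times\{|w|\le1\}$. If $j=n$ the variable $w$ is absent.

\begin{definition}
A continuous map $f=(g(u)+R_1,R_2)$ on $X$ is {\em $\eta$-close to $g$} if it is $C^1$ on each side of $u_1=0$, up to the boundary, and
\[
|R_1|,\ \|\rD R_1\|,\ \|\rD_uR_2\|\le\eta,\qquad \|\rD_wR_2\|\le1-\eta^{4/3}.
\]
\end{definition}

We allow very weak contraction in $w$ because it occurs in \S\ref{sec:flip}. Let $f$ be $\eta$-close to $g$, and let $T\subset X$ be compact with $f(T)\subset T$.

Put $\theta=1/(512j)$. Fix a multiple $\ell$ of $k$ such that the product in Lemma \ref{le:tent}(i) is at most $\theta$ for all $z\in J$ and $t\ge\ell$, and let $F=f^{j\ell}$. In this section and the next, $C$ denotes constants that depend only on $h,j,n,J,\ell$, and $\eta$ is small in terms of these.

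The {\em itinerary} of a point lists the sides of $u_1=0$ visited by its orbit. Call a word of length $\ell$ {\em compatible} with $z$ if it agrees with the signs of $z,\ldots,h^{\ell-1}(z)$ wherever these are non-zero. The reciprocals of the absolute slopes of the compatible words sum to $\prod_{s<\ell}\varrho(h^s(z))\le\theta$. By compactness there is $r_1>0$, a power of $\frac12$, with the following property. For any interval of length $r_1$ in $J$, all $C\eta$-pseudo-orbits of $h$ of length $\ell$ that start in the interval have itineraries compatible with a single $z\in J$.

Suppose two points of $T$ share an itinerary $\sigma$ for $j\ell$ steps and differ by $(\Delta u,\Delta w)$. By induction on the steps, their images under $F$ differ by $(\Delta u',\Delta w')$, where
\begin{equation}
\begin{split}
|\Delta u'-A_\sigma\Delta u|&\le C\eta\,(|\Delta u|+|\Delta w|),\\
|\Delta w'|&\le(1-\eta^{4/3}+C\eta^2)|\Delta w|+C\eta|\Delta u|.
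\end{split}
\label{eq:two}
\end{equation}
Here $A_\sigma$ is the diagonal matrix of slopes of the strands, and its entries have modulus at least $1/\theta$. The same bounds hold for tangent vectors.

A {\em disc} is the graph, contained in $T$, of an $\eta^{1/2}$-Lipschitz function $\phi$ on a closed cube $Q\subset\R^j$ with edges parallel to the axes. Its {\em side} is that of $Q$, and proportions of a disc are measured in $Q$. We write $cQ$ for the concentric cube with $c$ times the side.

By \eqref{eq:two}, on a part of a disc with one itinerary, $F$ at least doubles distances and preserves the Lipschitz bound. Now take two discs over the same cube, at uniform distance $d$, and a point in each, with the same itinerary. If $\Delta u'=0$, then $|\Delta u|\le C\eta|\Delta w|$ and $|\Delta w|\le d+\eta^{1/2}|\Delta u|$. Hence
\begin{equation}
|\Delta w'|\le\lambda d,\qquad\text{where }\lambda=1-\tfrac12\eta^{4/3}.
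\label{eq:contract}
\end{equation}

Let $\cD$ be a disc of side $r\le r_1$. Put $\Psi(u)=\pi F(u,\phi(u))$, and let $\xi_s(u)$ be the first component of $f^s(u,\phi(u))$, for $0\le s<j\ell$. Let $Q_\sigma$ be the set of $u\in\inn(Q)$ at which the $\xi_s$ are non-zero with signs $\sigma$. The map $\Psi$ is bi-Lipschitz from $Q_\sigma$ onto an open set $\Omega_\sigma$. Divide $\Omega_\sigma$ into the maximal dyadic cubes $Q'$ of side at most $r_1$ for which $3Q'\subset\Omega_\sigma$.

Over each $Q'$ the corresponding piece of $F(\cD)$ is a disc, called a {\em child} of $\cD$. Its {\em weight} is the proportion of $\cD$ that maps onto it. Weights of later descendants are defined by multiplication.

\begin{lemma}
\label{le:growth}
The weights of the children sum to $1$. If $r'$ denotes the side of a child, the weighted mean of $(r')^{-1/2}$ is at most $\frac12r^{-1/2}+r_1^{-1/2}$.
\end{lemma}

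\begin{proof}
For $u\in Q_\sigma$ let $\delta(u)$ be the distance from $\Psi(u)$ to $\partial\Omega_\sigma$. Let $P(\tau)$ be the proportion of $Q$ on which $\delta<\tau r$. We bound $P$ in two ways.

Each $\xi_s$ belongs to one strand, say that of $u_i$. Between points that differ only in $u_i$ and share an itinerary, the difference quotient of $\xi_s$ has modulus at least $1/C$. By Fubini's theorem, $|\xi_s|\le\tau r$ on a proportion at most $C\tau$ of $Q$. In particular the $Q_\sigma$ fill $Q$ up to a null set, so the weights sum to $1$. If $\delta(u)<\tau r$, then $u$ is within $\tau r$ of $\partial Q_\sigma$. So either $u$ is within $\tau r$ of $\partial Q$, or some $|\xi_s(u)|\le C\tau r$. Thus $P(\tau)\le C\tau$.

For the second bound, replace $R_1$ at each step by its value on the orbit of the centre of $\cD$. This gives a model whose orbits are within $C\eta r$ of the true ones, and whose strands evolve independently under translates of $h$. Each edge of $Q$ splits into at most $2^\ell$ intervals on which the model is affine. These have distinct itineraries, so by the choice of $r_1$ their slopes $D$ satisfy $\sum1/|D|\le\theta$.

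Take a product of such intervals, and trim a suitable length $C\eta r$ from the ends of each. On the trimmed box the true itinerary is that of the model, say $\sigma$. By Brouwer's theorem, $\Omega_\sigma$ contains the model image of the box, trimmed by a further $C\eta r$. So $\delta(u)\ge\tau r$ unless some $u_i$ lies within $\tau r/|D|+C\eta r$ of an end of its interval. Thus $P(\tau)\le2j\theta\tau+C\eta$.

Together the bounds give $P(\tau)\le\min(1,\tau/256)+C\min(\tau,\eta)$. The mean of $(r/\delta)^{1/2}$ is therefore
\[
\int_0^\infty P(y^{-2})\,dy\le\tfrac18+C\eta^{1/2}\le\tfrac14 .
\]
By maximality, the cube containing $\Psi(u)$ has side at least $\min(r_1,\delta(u)/4)$. The result follows.
\end{proof}

By iteration, the sides $r'$ of the descendants in generation $t$ satisfy
\begin{equation}
\text{mean of }(r')^{-1/2}\ \le\ 2^{-t}r^{-1/2}+2r_1^{-1/2}.
\label{eq:moment}
\end{equation}
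Put $r_0=r_1/36$, and call a disc {\em large} if its side is at least $r_0$. By Markov's inequality, the large descendants have total weight at least $\frac12$ in every sufficiently late generation. Note that $r_0$ does not depend on $f$.

In the H\"older case, call a disc {\em $K$-smooth} if $\rD\phi$ has H\"older constant at most $K$, with the exponent of $\rD f$.

\begin{lemma}
\label{le:ae}
Let $G\subset T$ be a Borel set that contains every point of $T$ whose orbit meets $G$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $G$ meets every large disc, then it meets every disc, and so is dense in $\inn(T)$.
\item In the H\"older case, suppose that for each $K$ the proportion of $G$ in large $K$-smooth discs has a positive lower bound. Then $G$ contains almost every point of every smooth disc, and so almost every point of $\inn(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because every disc contains a disc with large descendants.

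For (ii), write $\rD F$ in blocks $F_{uu},F_{uw},F_{wu},F_{ww}$. The derivative $\rD\phi$ is transformed into $(F_{wu}+F_{ww}\rD\phi)(F_{uu}+F_{uw}\rD\phi)^{-1}$. This expression has Lipschitz constant less than $\frac12$ in $\rD\phi$, and the blocks are H\"older on each itinerary. So all descendants of a $K$-smooth disc are $K'$-smooth, for some $K'$ depending only on $K$ and $f$.

It follows that $\log|\det\rD\Psi|$ is uniformly H\"older on each piece. Inverse branches halve distances, so compositions have bounded distortion. That is, the proportion of a disc that maps onto a descendant is within a constant factor of the weight of that descendant. Hence $G$ fills a fixed proportion of every small sub-disc of a smooth disc, and its complement has no density point there. Applying Fubini's theorem to the discs $w={\rm const}$ gives the last claim.
\end{proof}

\section{One attractor in each trapping region}
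\label{sec:unique}

\begin{proposition}
\label{pr:unique}
Let $p\in\cO^j$. Let $Y\subset J^j$ be a finite union of disjoint closed boxes, in which the points whose $g$-orbits are regular and land on $p$ are dense. There exists $\eta_0>0$ with the following property. If $f$ is $\eta$-close to $g$ with $\eta\le\eta_0$, and $T\subset X$ is a trapping region with $\pi(T)$ within $\eta_0$ of $Y$, then $T$ carries a chaotic attractor of index $j$.
\end{proposition}

\begin{proof}
The point $p$ is a regular, repelling fixed point of $g^{j\ell}$. Let $Q_p$ be a cube centred at $p$, of side at most $r_1$, such that all points of $2Q_p$ have the regular itinerary of $p$ for $j\ell$ steps. For small $\eta$, the map $F$ takes part of any disc $\cD$ over $Q_p$ onto a disc $\cG(\cD)$ over $Q_p$. By \eqref{eq:contract}, $\cG$ is a contraction.

Choose a finite set of points $z\in Y$ that meets the middle half of every cube of side $r_0/2$ in $Y$, such that each $z$ lands regularly on $p$ at some time $t_z\ge j\ell$. After increasing $t_z$ by a multiple of $j\ell$, the map $g^{t_z}$ takes a very small box about $z$ regularly onto $2Q_p$. If $\eta_0$ is small, every large disc lies over one of these boxes. Then $f^{t_z}$ takes part of it onto a disc over $Q_p$, by the analogue of \eqref{eq:two} for $t_z$ steps.

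In particular $T$ contains discs over $Q_p$, so $\cG$ has a fixed disc $\cD_\infty$. We have shown the following.
\begin{quote}
$(*)$ Given a disc $\cD$ and $d>0$, some iterate of $f$ maps part of $\cD$, with a single regular itinerary, onto a disc over $Q_p$ within $d$ of $\cD_\infty$. For large $\cD$ the number of iterations is bounded in terms of $d$.
\end{quote}
Let $\Lambda$ be the closure of $\bigcup_{t\ge0}f^t(\cD_\infty)$. Since $\cD_\infty\subset F(\cD_\infty)$, we have $f(\Lambda)=\Lambda$. We now check Definition \ref{df:att}.

{\em Properties (ii) and (iv).} By $(*)$ the forward orbit of any disc accumulates on all of $\cD_\infty$, and hence on all of $\Lambda$. This gives (ii). If $j=n$, then $\cD_\infty=Q_p$. Points with regular orbits are dense in $Q_p$, and the iterates of $f$ are local homeomorphisms at such points. With $(*)$ this gives (iv).

{\em Property (i).} Let $V$ be an open set that meets $\Lambda$. Some sub-disc $\cD_1$ of $\cD_\infty$ has an image in $V\cap\Lambda$. The orbit of $\cD_1$ accumulates on all of $\Lambda$ at arbitrarily late times, so $f$ is transitive on $\Lambda$.

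Next apply $(*)$ to $\cD_1$, and follow this by enough applications of $\cG$ for the orbit segment to include the visit to $V$. Every disc over $Q_p$ within some distance $d$ of $\cD_\infty$ has a part that follows the same itinerary, visits $V$, and returns onto a disc over $Q_p$. After appending more applications of $\cG$, this operation is a contraction of the set of such discs into itself. Its fixed disc is the limit of the iterates of $\cD_\infty$, so lies in $\Lambda$. The inverse branch maps the fixed disc into itself, so has a fixed point. This is a periodic point of $\Lambda$ whose orbit visits $V$.

{\em Property (iii).} By \eqref{eq:two}, the cone $|\Delta u|\ge\eta^{1/2}|\Delta w|$ is invariant under $\rD F$, and $|\Delta u|$ at least doubles in it. Outside the cone, $|\Delta w|$ is multiplied by at most $\lambda$. So every vector grows or decays exponentially. The decaying vectors form a subspace that meets $\{\Delta w=0\}$ trivially. It contains any limit of the kernels of $\pi\,\rD F^t$, so has dimension $n-j$.

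{\em Property (v).} A {\em companion} of a disc is a disc over the same cube that is contained in $\Lambda$. Suppose a disc has a companion within distance $d$. We claim that any child of side $r'\ge Cd$ has a companion within $\lambda d$.

Let the child lie over $Q'$. Since $3Q'\subset\Omega_\sigma$, each point of $Q_\sigma$ that maps into $2Q'$ is at least $r'/C$ from $\partial Q_\sigma$. So all $|\xi_s|\ge r'/C$ at these points. Over them the companion has the same itinerary $\sigma$, and its image is displaced by at most $Cd$. By Brouwer's theorem this image covers $Q'$, and \eqref{eq:contract} proves the claim.

Now let $\cD$ be a smooth disc over $Q_p$ within $d$ of $\cD_\infty$. By \eqref{eq:moment}, the descendants in generation $t$ with side less than $Cd\lambda^{t-1}$ have total weight $O\big((d\lambda^{t-1})^{1/2}\big)$. The sum over $t$ tends to $0$ with $d$. So for small $d$, bounded distortion shows that at least half of the points of $\cD$ keep a companion for ever, and these points converge to $\Lambda$. By $(*)$ and Lemma \ref{le:ae}(ii), almost every point converges to $\Lambda$.

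Finally let $V$ be an open set that meets $\Lambda$. By $(*)$, a fixed proportion of every large disc visits $V$. So almost every point of every smooth disc visits $V$. Applying this to descendants shows that it does so infinitely often. Letting $V$ run over a countable base gives $\omega(x)=\Lambda$ almost everywhere.
\end{proof}

\section{Reduction to a lower-dimensional normal form}
\label{sec:reduce}

Let $\tilde g$ be a $j$-dimensional normal form with $\mu=1$, written in the coordinates $u$. We call $f$ a {\em $\zeta$-thickening} of $\tilde g$ if, on each side of $u_1=0$ in $X$, it is within $\zeta$ of $(u,w)\mapsto(\tilde g(u),0)$ in the $C^1$ norm.

\begin{lemma}
\label{le:reduce}
Fix $0<a<1<b$ and $j\le n$. There are compact intervals $J_0\subset J$, with $J_0$ as large as we please, for which the following holds. Let the parameters of $\tilde g$ be close enough to $(ae_j,-be_j)$, and let $0<\zeta<1$. Then these parameters, padded with zeros, have a neighbourhood $U\subset\R^n\times\R^n$ such that every map \eqref{eq:f} with $(c^L,c^R)\in U$ admits $\cB$ and $\mu_0$ with these properties.
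\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Conclusion (i) of Theorem \ref{th:main} holds.
\item For $\mu\in(0,\mu_0)$ there are affine coordinates in which $f$ is a $\zeta$-thickening of $\tilde g$. Every orbit from $\cB$ enters the interior of $X_0=J_0^j\times\{|w|\le1\}$, and orbits from $X_0$ remain in $X\subset\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $n$-dimensional normal form with parameters $(ae_j,-be_j)$. Its last $n-j$ coordinates vanish after $n-j$ steps. When $\mu=0$ the strands then follow $z\mapsto\min(az,-bz)$. So some iterate $t_0$ reduces the norm of every point by a factor of at least $4$. For nearby parameters, and $|x|+|\mu|$ small, it follows that
\[
|f^{t_0}(x;\mu)|\le\tfrac12|x|+C|\mu|,
\]
with $C$ depending only on $a,b,j,n$. Put $y=x/|\mu|$. Then all orbits from a small ball $\cB$ end up in a fixed bounded set of $y$-values, and bounded sets of $y$-values have bounded forward orbits. On bounded sets the scaled terms $E_L(|\mu|y;\mu)/|\mu|$ and $E_R(|\mu|y;\mu)/|\mu|$ tend to $0$ in $C^1$ as $\mu\to0$.

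For $\mu<0$ the unperturbed strands follow $z\mapsto\min(az,-bz)-1$. They converge to $-1/(1-a)<0$, uniformly on bounded sets. The corresponding fixed point is regular, and its eigenvalues have modulus at most $a^{1/j}$. These facts persist under perturbation and give (i).

For $\mu>0$ put $u=(y_1,y_2+1,\ldots,y_j+1)$ and $w_i=\vartheta^{-i}y_{j+i}$. Then $w$ enters the map only through terms of size $\vartheta$. Choose $\vartheta$ small, then $U$, then $\mu_0$. The map is then a $\zeta$-thickening, and the bounded orbits above satisfy $|w|<1$ after $n$ more steps. This gives (ii).
\end{proof}

We will always take $c^L_nc^R_n\ne0$. Both pieces of $f$ are then local diffeomorphisms near $0$. So preimages of null sets are null, and preimages of nowhere dense sets are nowhere dense. It is therefore enough to verify Definition \ref{df:exact} for initial points in $X_0$.

\section{Destroying attractors one at a time}
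\label{sec:crisis}

Fix $j\ge2$ and $N\ge1$. Put $a=1/(5j)$, let $k\ge6$, and let $b$ be the positive solution of $m=1+\frac ab$. Then
\[
b>a^{1-k},\qquad 1<m<1+a^k,\qquad \tfrac89<a\nu<1-a+a^k,\qquad M=1+\tfrac ba .
\]
So $q=(m-1)\nu=a\nu/b$ satisfies $q<1-a\nu$, and $h$ is of type I. Also $H(-\nu)=H(q)=q$. That is, the critical orbit lands on a periodic orbit on the boundary of the bands, and $h$ is at a crisis.

Write $z^+=\max(z,0)$. Let $g_\ee$ be the $j$-dimensional normal form with $c^L=ae_j$ and $c^R=-be_j+\ee\sum_{i=0}^{j-1}\gamma_ie_{j-i}$. The first components $x_t$ of its orbits obey
\begin{equation}
x_{t+j}=h(x_t)+\ee U_t,\qquad U_t=\sum_{i=0}^{j-1}\gamma_i\,x_{t+i}^+ .
\label{eq:rec}
\end{equation}
The state at time $t$ and the window $(x_t,\ldots,x_{t+j-1})$ determine one another, and differ by $O(\ee)$.

Whether a strand can leave the bands is decided by the function
\begin{equation}
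\Phi(y)=\sum_{s\ge0}\frac{h^s(y)^+}{P_s},\qquad P_s=(h^s)'(1).
\label{eq:Phi}
\end{equation}
Here $P_0=1$ and $P_s=-ba^{s-1}$ for $1\le s<k$. Also $P_{lk+s}=-mM^{l-1}P_s$ for $l\ge1$ and $0\le s<k$. The series converges uniformly on bounded sets, so $\Phi$ is continuous. Let $W(d)=\max_{I_d}\Phi$, and let $p_*=1/(1+b)$ be the fixed point of $h$.

\begin{lemma}
\label{le:Phi}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $\Phi$ vanishes at the fixed points of $h^k$, so $W\ge0$. Also $\Phi(0)<0$ and $W(1)>\frac89$.
\item There exists $W_0\in(0,1/a)$ such that $W(d)=W_0a^d$ for $2\le d\le k-1$.
\item Some $y_*\in(0,1)$ lands regularly on $p_*$ and has $\Phi(y_*)>a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded sequence $(\xi_l)_{l\ge0}$ put $\Delta[\xi_l]=\xi_0-\sum_{l\ge1}\xi_l/(mM^{l-1})$. The weights in the sum add to $1$, because $\frac1m+\frac1M=1$. We have
\[
\Phi(y)=\sum_{s=0}^{k-1}\frac{\Delta[h^{lk+s}(y)^+]}{P_s},
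\]
which vanishes if $h^k(y)=y$. The orbit of $0$ takes the values $0,-\nu,q,q,\ldots$ in $I_0$, and $1,1-a\nu,1-a\nu,\ldots$ in $I_1$. Hence
\[
\Phi(0)=\Delta[0,0,q,q,\ldots]-\frac{a\nu}b<0,\qquad \Phi(1)=a\nu-\frac q{P_{k-1}}>\frac89 .
\]

If $y\in I_d$ with $2\le d\le k-1$, then only $s=k-d$ and $s=k-d+1$ contribute. With $z=h^{k-d}(y)$, which ranges over $I_0$, we obtain
\[
\Phi(y)=-\frac{a^d}m\,\Delta[\chi(H^l(z))],\qquad \chi(z)=z^++\frac{h(z)-1}a=\min(z,-(M-2)z).
\]
On $I_0$ we have $-\nu\le\chi\le0$, so $-\Delta\le\nu<1/a$. At $z=-\nu$ we have $-\Delta=\nu-(M-2)q=q>0$. This gives (ii).

Finally let $y_*=a(\Sigma-p_*)/m$, so that $a\le y_*<1$. Its next $k-2$ iterates are negative, and $h^{k-1}(y_*)=p_*$. Subtracting $\Phi(p_*)=0$ gives
\[
\Phi(y_*)=y_*-p_*-p_*\sum_{s=1}^{k-2}\frac1{P_s}>y_*-p_*>\frac a2 .\qedhere
\]
\end{proof}

When every $x_t$ is near a band $I_{s_t}$, the {\em phases} $s_t\in\mathbb Z_k$ satisfy $s_{t+j}=s_t+1$. A {\em class} is a sequence of phases up to a shift in time. Equivalently it is a cycle of boxes, and it contains one periodic orbit of $g$ in $\cO^j$.

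The {\em patterns} of a class are the vectors $(d_1,\ldots,d_{j-1})$ with $d_i=s_{t+i}-s_t$, as $t$ varies. Each pattern occurs at times with $s_t=0$, and determines its class. The {\em value} of a pattern is $\sum_{i\ge1}\gamma_iW(d_i)$. The {\em height} of a class is the largest value of its patterns.

\begin{lemma}
\label{le:heights}
There exist $k$, $\gamma_1,\ldots,\gamma_{j-1}\in(1,2)$, and $\kappa\in(0,a/2)$ such that exactly $N$ classes have height less than $\kappa$, and all others have height greater than $\kappa$.
\end{lemma}

\begin{proof}
If $s_{t+i}-s_t=d$, then $s_{t+j}-s_{t+i}=1-d$. So a class with an entry $0$ or $1$ in some pattern has an entry $1$, and its height exceeds $\frac89$. All other classes have entries in $\{2,\ldots,k-1\}$, where $W$ is injective. Choose $(\gamma_1,\ldots,\gamma_{j-1})$ off finitely many hyperplanes, so that distinct patterns with such entries have distinct values. Then these classes have distinct positive heights.

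Of the $k^j$ phase sequences, only $O(k^{j-1})$ have an entry in $\{-1,0,1,2\}$, and a class consists of at most $jk$ sequences. So for large $k$, at least $N+1$ classes have all entries in $\{3,\ldots,k-2\}$. Their heights are below $2ja^2<a/2$. Take $\kappa$ strictly between the $N^{\rm th}$ and $(N+1)^{\rm st}$ smallest heights.
\end{proof}

We fix these values, and define $\gamma_0$ by $\gamma_0\Phi(0)=-\kappa$. The $N$ classes of height below $\kappa$ are called {\em low}.

\begin{lemma}
\label{le:trap}
Take a low class, a point $p\in\cO^j$ in its boxes, and $\rho>0$. For all small $\ee>0$, the map $g_\ee$ has a trapping region that lies within $\rho$ of the boxes of the class, and contains a neighbourhood of $p$ that does not depend on $\ee$.
\end{lemma}

\begin{proof}
Consider the $\ee^2$-pseudo-orbits of $g_\ee$ that start in a small cube about $p$. They obey \eqref{eq:rec} with errors $O(\ee^2)$. We show that for small $\rho'>0$, and then small $\ee$, all their terms of phase $0$ lie in $[-\nu-\rho',q+\rho']$. The closure of the union of these pseudo-orbits is then the required trapping region.

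Suppose a first violation occurs at time $t^*$. Until then all terms are within $O(\rho')$ of their bands. The phase-$0$ terms of the offending strand obey $z_{l+1}=H(z_l)+O(\ee)$, and the first few are near $p_0<0$. Since $H\ge-\nu$, we have $x_{t^*}>q+\rho'$.

Let $z_l$ be the last negative phase-$0$ term of this strand before $t^*$. Afterwards $z-q$ is multiplied by $M$ at each return, up to $O(\ee)$, and it ends up positive. So $z_{l+1}\ge q-O(\ee)$. This forces $z_l=-\nu+O(\ee)$, and then $z_{l-1}=O(\ee)$.

Write $z_{l-1}=x_t$ and $t^*=t+(s+1)j$. From time $t+j$ until $t^*$ the strand has the itinerary of the orbit of $1$. Hence
\[
\rho'<x_{t^*}-q=P_s\Big(h(x_t)-1+\sum_{r=0}^s\frac{\ee U_{t+rj}+O(\ee^2)}{P_r}\Big),
\]
where $P_s>0$ and $h(x_t)\le1$. It follows that $s\to\infty$ as $\ee\to0$. Therefore
\[
\sum_{r=0}^s\frac{U_{t+rj}}{P_r}=-\kappa+\sum_{i\ge1}\gamma_i\Phi(x_{t+i})+o(1).
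\]
The class is low and $\Phi$ is continuous. So for small $\rho'$ and $\ee$ this sum is below a fixed negative number. This contradicts the previous display.
\end{proof}

The next lemma shows that the other classes leak, and that the leaks lead to the low classes. It is what rules out further attractors.

\begin{lemma}
\label{le:leak}
Suppose each coordinate of $\bar u\in\R^j$ lands regularly on $\cO$ under $h$. For all small $\ee>0$, some point $\bar u+O(\ee)$ has a $g_\ee$-orbit that enters the interior of one of the $N$ trapping regions of Lemma \ref{le:trap}.
\end{lemma}

\begin{proof}
If the $g$-orbit of $\bar u$ lands in a low class, then $\bar u$ itself will do. Otherwise we construct a pseudo-orbit $(\bar x_t)$ of the uncoupled recursion, and then correct it to a true solution of \eqref{eq:rec}.

We use three kinds of regular backward orbit of $h$. By \eqref{eq:back}, any interior point of a band can be reached from $\cO$. By inverting the right piece of $h$, any point of $(1-b,1)$ can be reached from $p_*$. Lastly $p_*>q$, and by inverting $z\mapsto-\nu+Mz$ the point $p_*$ can be reached from the periodic orbit of $q$. If a strand waits long enough on a periodic orbit, it can jump onto such a backward orbit with an error of at most $\ee^2$.

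The pseudo-orbit starts at $\bar u$, and its strands first land on $\cO$. Their class has a pattern $(d_i)$ of value greater than $\kappa$. By Lemma \ref{le:tent}(ii) there are points $y_i\in\inn(I_{d_i})$ that land regularly on $\cO$ and satisfy $\sum_{i\ge1}\gamma_i\Phi(y_i)>\kappa$. Steer the strands so that some window equals $(0,y_1,\ldots,y_{j-1})$. The strand through $0$ then lands on the orbit of $q$, and we move it on to $p_*$. The other strands return to $\cO$.

Now treat the remaining strands in turn. Steer one of them to $0$, at a time $t$ say. Steer the first strand from $p_*$ so that it equals $y_*$ in the window that starts at $t$. Let the others rest on $\cO$ or at $p_*$. The strand through $0$ is again moved on to $p_*$, and the first strand returns there by itself. When all strands are at $p_*$, steer them to a point $p\in\cO^j$ of a low class, and stop.

Exactly $j$ terms $\bar x_t$ are zero, and the rest are bounded away from zero, uniformly in $\ee$. We make no jumps for at least $1/\ee$ steps after each zero. By Lemma \ref{le:Phi}, at each zero
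\begin{equation}
\sum_{i=0}^{j-1}\gamma_i\Phi(\bar x_{t+i})>0 ,
\label{eq:pos}
\end{equation}
with a margin that does not depend on $\ee$.

In \eqref{eq:rec}, replace $h$ and $(\cdot)^+$ by the affine pieces dictated by the signs of $\bar x_t$, counting $0$ as negative. Solve this affine recursion backwards from the final window $p$. By Lemma \ref{le:tent}(i), products of reciprocal slopes along each strand decay at a uniform exponential rate. So $\max|x_t-\bar x_t|\le C\ee(1+\max|x_t-\bar x_t|)$, and $x_t=\bar x_t+O(\ee)$ uniformly in $t$.

Thus $x_t$ has the assumed sign whenever $\bar x_t\ne0$. If $\bar x_t=0$, then up to the next jump
\[
x_{t+(s+1)j}-\bar x_{t+(s+1)j}=P_s\Big(ax_t+\ee\sum_{r=0}^s\frac{U_{t+rj}}{P_r}\Big).
\]
The left side is $O(\ee)$. Letting $s\to\infty$ as $\ee\to0$ gives $ax_t=-\ee\sum_{i\ge0}\gamma_i\Phi(\bar x_{t+i})+o(\ee)$, which is negative by \eqref{eq:pos}. So all signs are as assumed, and $(x_t)$ solves \eqref{eq:rec}. Its initial state is $\bar u+O(\ee)$ and its final state is $p+O(\ee)$.
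\end{proof}

\section{Attractors with one unstable direction}
\label{sec:flip}

A single strand gives only one attractor. So for index $1$ we use two strands, and make one of them contract.

Put $a=\frac1{16}$, $k=2N$, and $b=a^{1-k}$. Then $m=1$, $M=a^{-k}$, $\nu>0$, and $1-a\nu>0$. Near $[-\nu,0]$ the iterate $h^k$ is again given by \eqref{eq:H}, which is now an involution of this interval. Define $\tau_L$ and $\tau_R$ by
\begin{equation}
(1+a^k)\tau_L=2a^{(k+1)/2},\qquad a^k\big((k-1)\tau_L+\tau_R\big)=(k-1)a^{(k+1)/2}.
\label{eq:tau}
\end{equation}
Let $g_\ee$ be the two-dimensional normal form with $c^L=(\ee\tau_L,a)$ and $c^R=(\ee\tau_R,-b+\ee b/2)$.

Throughout this section $f$ is a $\zeta$-thickening of $g_\ee$, as in Lemma \ref{le:reduce}, with $c^L_nc^R_n\ne0$. We take $\ee>0$ small, and then $\zeta$ small in terms of $\ee$. With $z^-=\min(z,0)$, the first components of orbits in $X$ obey
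\begin{equation}
x_{t+2}=h(x_t)+\ee\big(\tfrac b2x_t^++\tau_Lx_{t+1}^-+\tau_Rx_{t+1}^+\big)+O(\ee^2).
\label{eq:rec2}
\end{equation}
Call a strand {\em locked} if every $k^{\rm th}$ term is within $O(\ee)$ of $[-\nu,0]$. These terms have phase $0$.

\begin{lemma}
\label{le:lock}
For almost every initial point in $X_0$, both strands are eventually locked.
\end{lemma}

\begin{proof}
After a bounded time the itinerary of each strand consists of blocks $RL^i$ with $i\le k-1$, as in Lemma \ref{le:tent}. A block with $i=k-1$ ends in $[-\nu-O(\ee),0]$. For small $\rho>0$, the map $H$ takes $[-\nu-\rho,2\rho]$ into its interior, and $H^2$ takes it into $[-\nu,0]$. So a strand with such a block becomes locked.

The block $RL^i$ has length $i+1$, and the reciprocal of its absolute slope is $a^{k-1-i}$. We have
\[
\sum_{i=0}^{k-2}a^{k-1-i}\,2^{(i+1)/k}\le\tfrac2{15}<1,\qquad
\sum_{i=0}^{k-1}a^{k-1-i}\,2^{-(i+1)/(2k)}\le2^{-1/2}+\tfrac1{15}<1 .
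\]
So the sum of reciprocal slopes over itineraries of length $s$ is $O(2^{-s/k})$ for a strand that never locks, and $O(2^{s/(2k)})$ for any strand.

Fix the initial value of $w$. For small $\zeta$, each step preserves the inequality $|\Delta w|\le|\Delta u|$ between points on the same side of $u_1=0$. So on each itinerary $u\mapsto\pi f^{2s}(u,w)$ is injective. Its Jacobian is at least $(1-O(\ee))^s$ times the product of the absolute slopes of the two strands, and its image lies in $J^2$. Hence the set of $u$ for which a strand never locks has area $O\big((1+O(\ee))^s2^{-s/(2k)}\big)$ for every $s$. For small $\ee$ this area is zero.
\end{proof}

Suppose both strands are locked. Shift time so that the phases are $0$ at times $0$ and $2d+1$, where $0\le d<k$. Exchanging the strands replaces $d$ by $k-1-d$. So there are $k/2=N$ classes, and we represent them by $k/2\le d<k$. Put $\beta=2d+1-k$, which is odd and positive.

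\begin{lemma}
\label{le:slow}
For each class there are affine coordinates $(A,B)$ on the $u$-plane with the following property. Let $(-1)^l(A_l,B_l)$ be the coordinates of a locked orbit at time $2kl$. Then $A_l$ and $B_l$ are bounded, and
\begin{equation}
\begin{split}
A_{l+1}&=A_l+\ee\big(\beta^2B_l-\tfrac12A_l\big)-(-1)^l(M+1)\big((-1)^lA_l-1\big)^++O(\ee^2),\\
B_{l+1}&=B_l+\ee\big(A_l-\tfrac12B_l\big)-\omega_l+O(\ee^2).
\end{split}
\label{eq:slow}
\end{equation}
Here $|A_l|\le1+O(\ee)$. The term $\omega_l$ is $O(\ee)$, has the sign of $B_l$, and vanishes unless $|B_l|>3$. The switching manifold is $A=1$.
\end{lemma}

\begin{proof}
First consider the affine recursion obtained from \eqref{eq:rec2} by dropping the error and using the right piece at phase $1$ only. Its matrix over $2k$ steps is $-I+O(\ee)$. So it has a $2k$-periodic solution $x_t^*$, whose phase-$0$ terms are $-\nu/2+O(\ee)$.

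Define $v_s=a^s$ for $2-k\le s\le1$, and $v_{s+k}=-v_s$. This solves the linearised equation of one strand at $\ee=0$. Write
\[
x_{2s}-x_{2s}^*=|x_0^*|\,A\,v_s,\qquad x_{2s+2d+1}-x_{2s+2d+1}^*=|x_0^*|\,\hat B\,v_s ,
\]
where the amplitudes $A$ and $\hat B$ vary slowly with $s$. Let $\tau(s)=\tau_R$ if $s\equiv1$ modulo $k$, and $\tau(s)=\tau_L$ otherwise. Over $2k$ steps, to first order, $A$ changes by $\ee(\Gamma(d)\hat B-\frac12A)$, where
\[
\Gamma(d)=\sum_{s=2-k}^1\frac{\tau(s)v_s}{v_{s+d+1}}
=a^{-d-1}\big((k-1-d)\tau_L-a^k(d\tau_L+\tau_R)\big)=(k-1-2d)\,a^{(k-1-2d)/2}.
\]
The last equality uses \eqref{eq:tau}. Since $v_{s-d}=-v_{s+k-d}$, the amplitude $\hat B$ changes by $\ee(-\Gamma(k-1-d)A-\frac12\hat B)$. So the two coupling coefficients are $-\beta a^{-\beta/2}$ and $-\beta a^{\beta/2}$. Putting $\hat B=-\beta a^{\beta/2}B$ gives the linear terms in \eqref{eq:slow}.

A locked orbit departs from the affine recursion only when a phase-$0$ term $z$ is positive, and then $z=O(\ee)$. This adds $-(a+b)z$ to the next term of the strand. Up to $O(\ee^2)$, it reduces the modulus of the amplitude of that strand by $(M+1)z/|x_0^*|$, and has no other effect. For the even strand this is the displayed term. For the odd strand it requires $|\hat B|\ge1-O(\ee)$. Since $\beta a^{\beta/2}\le\frac14$, it then requires $|B|>3$.

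Finally, at the times $2kl$ we may replace $x_{2kl+1}$ by $u_2+\ee\tau_Lu_1$, with an error $O(\ee^2)$. This makes $A$ and $B$ affine functions of $u$.
\end{proof}

\begin{proposition}
\label{pr:flip}
The map $f$ has $N$ disjoint trapping regions, each carrying a chaotic attractor of index $1$. Almost every orbit from $X_0$ enters the interior of one of them.
\end{proposition}

\begin{proof}
Take a locked orbit, and put $\delta=1/(6k^2)$.

Suppose first that $\min(A_l,B_l)\ge\delta$ for some $l$. If $A_l,B_l\ge c$ with $\delta\le c\le0.9$, then \eqref{eq:slow} gives $A_{l+1},B_{l+1}\ge c+\ee c/4$. So eventually $A_l,B_l\ge0.9$ for ever. From then on $A_l$ increases by at least $\ee/3$ at each step with $A_l\le1$, and no step changes it by more than $O(\ee)$. So eventually $A_l=1+O(\ee)$. The second equation then gives, eventually, $B_l=2+O(\ee)$. The implied constants do not depend on the orbit. The case $\max(A_l,B_l)\le-\delta$ reduces to this one by a time shift of $2k$.

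Suppose neither case ever occurs. Then, whenever $|A_l|\ge\delta$,
\[
|A_{l+1}|\le(1-\tfrac\ee2)|A_l|+\ee\beta^2\delta+O(\ee^2),
\]
and the same holds for $B_l$. So the orbit ends up in $|A|,|B|\le\frac12$. There $f^{2k}$ is smooth, and is $C^1$-close to an affine map. This affine map has one eigenvalue of modulus $1+\ee(\beta-\frac12)+O(\ee^2)>1$, and all its other eigenvalues have modulus less than $1$. Two points whose orbits stay in this region cannot differ by a vector in the unstable cone. So such points lie on a Lipschitz hypersurface, and the orbits that reach them start in a null set.

It remains to study $f^{4k}$ near $(A,B)=(1,2)$. Put $A=1+(4\beta^2-1)\ee\hat u$ and $B=2+K\ee\hat w$. Two steps of \eqref{eq:slow} give
\[
\hat u\mapsto\hat h(\hat u)+O(K\ee),\qquad \hat w\mapsto(1-\ee)\hat w+O(\ee/K)+O(\ee^2),
\]
where $\hat h$ is the skew tent map with slopes $1$ and $-M$. This map is of type II. Choose a large interval $\hat J$ with $\hat h(\hat J)\subset\inn(\hat J)$, then $K$ large, then $\ee$ small. The box $\hat X=\hat J\times\{|\hat w|,|w|\le1\}$ is then a trapping region for $f^{4k}$, and the orbits found above enter its interior.

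On $\hat X$ the only sign in the itinerary that varies is that of $\hat u$. So $g_\ee^{4k}$ is affine on each side of $\hat u=0$. In the coordinates $(A,B)$ its matrices are ${\rm diag}(1,1)+O(\ee)$ and ${\rm diag}(-M,1)+O(\ee)$, each with lower right entry $1-\ee+O(\ee^2)$. Hence, for small $\zeta$, the map $f^{4k}$ is $\eta$-close to $\hat h$ on $\hat X$, with contracting variables $(\hat w,w)$ and $\eta$ a fixed multiple of $\ee$. The contraction condition holds because $\eta^{4/3}<\ee/2$ for small $\ee$.

By Lemma \ref{le:tent}(ii), Proposition \ref{pr:unique} applies with $j=1$ and $Y=\hat J$. So $\hat X$ carries a chaotic attractor $\hat\Lambda$ of index $1$ for $f^{4k}$.

The closure of the union of all sufficiently fine pseudo-orbits of $f$ from $\hat X$ is a trapping region for $f$, and all of its points enter $\hat X$. It carries the attractor $\bigcup_{s<4k}f^s(\hat\Lambda)$. The $N$ regions so obtained have different classes, so are disjoint.
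\end{proof}

\section{Assembling the proofs of Theorems \ref{th:main} and \ref{th:conj}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $j=1$, combine Lemma \ref{le:reduce}, in base dimension $2$, with Proposition \ref{pr:flip}. The points that enter the interiors of the trapping regions form an open set of full measure, which is therefore dense.

Let $j\ge2$. Take $h$ and $g_\ee$ from \S\ref{sec:crisis}, $J$ from Lemma \ref{le:reduce}, and $r_0$ from \S\ref{sec:growth}. By Lemma \ref{le:tent}(ii), the boxes of each low class form a set $Y$ as in Proposition \ref{pr:unique}. By the same lemma there is a finite set of points $\bar u$, as in Lemma \ref{le:leak}, that meets the middle third of every cube of side $r_0$ in $J^j$.

Fix $\ee$ small. Lemma \ref{le:trap} gives disjoint trapping regions $\tilde T_1,\ldots,\tilde T_N$ for $g_\ee$, within $\eta_0$ of their boxes. Lemma \ref{le:leak} gives a finite set $Z$ that meets the middle half of every cube of side $r_0$ in $J^j$, and whose $g_\ee$-orbits enter $\bigcup_i\inn(\tilde T_i)$.

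Now take $\zeta$ small. Let $U$ be given by Lemma \ref{le:reduce}, with the parameters satisfying $c^L_nc^R_n=0$ removed. Then $f$ is $\eta$-close to $g$ for a small $\eta$, and the sets $T_i=\tilde T_i\times\{|w|\le1\}$ are trapping regions. By Proposition \ref{pr:unique} each carries a chaotic attractor of index $j$.

Let $T$ be the closure of the forward orbit of $X_0$, and let $G$ be the set of points of $T$ that enter $\bigcup_i\inn(T_i)$. The set $G$ is relatively open, and for small $\zeta$ it contains $T\cap\pi^{-1}(Z)$. By compactness it contains a uniform neighbourhood of that set in $T$, and hence a fixed proportion of every large disc. By Lemma \ref{le:ae}, $G$ is dense in $X_0$, and has full measure there in the H\"older case. With Lemma \ref{le:reduce} this proves (i) and (ii).

If $j<n$ and $n\ge3$, the base dimension $\max(j,2)$ is less than $n$. We may then restrict $U$ to $c^L_nc^R_n>0$, where the normal form is a homeomorphism.
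\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conj}]
Repeat the argument just given, with $g$ in place of $g_\ee$ and the sets $T_v$ in place of the $\tilde T_i$. Each $T_v$ contains exactly one orbit of $g$ in $\cO^j$. So by Lemma \ref{le:tent}(ii) we may take $Y=T_v$ in Proposition \ref{pr:unique}, and we may take $Z$ to consist of points that land in $\cO^j$.

It remains to prove the last claim, so let $j=n$. Let $Y_\delta$ be the set of points in the boxes of the cycle whose coordinates are all at least $\delta$ from the endpoints of the bands. By \eqref{eq:back}, each point of $Y_\delta$ is a regular image under $g$ of an interior point of $Q_p$. By compactness and Brouwer's theorem, $Y_\delta\subset\Lambda$ once $\eta$ is small in terms of $\delta$.

Every point of $\bigcap_tf^t(T_v)$ has a backward orbit in $T_v$. So it is enough to find $\delta>0$ such that, for all small $\eta$, every backward orbit in $T_v$ meets $Y_\delta$.

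Suppose there is no such $\delta$. Passing to a limit gives a backward orbit of $g$ in $T_v$ that never visits the interior of a box. Since $H^2$ maps a neighbourhood of $I_0$ into $I_0$, this orbit lies in the boxes. So at every time some strand is at an endpoint of a band. The endpoints are $h^s(0)$ for $1\le s\le2k$, and the only preimage of $h^s(0)$ in the bands is $h^{s-1}(0)$. Hence some strand visits $0$ infinitely often, and $0$ is periodic, contrary to assumption.
\end{proof}

\section{Discussion}
\label{sec:conc}

Theorem \ref{th:main} shows that, once $n\ge2$, the dimension of phase space places no restriction on the finite number of chaotic attractors born from a stable fixed point, and that any unstable dimension from $1$ to $n$ can occur. The condition $n\ge2$ is needed, since a skew tent map has at most one attractor. The open sets $U$ come from perturbation arguments, and we have not estimated their size.

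Some questions remain. For $n=2$ and $j=1$ our maps are non-invertible, and we do not know whether the theorem holds for planar homeomorphisms. This is the only case with $j<n$ in which we do not obtain invertible examples.

Apart from the last part of Theorem \ref{th:conj}, we have not shown that an attractor is the whole maximal invariant set of its trapping region. This is delicate already for planar maps \cite{Ku26}. Also, our statement that almost every orbit has one of the attractors as its limit set uses H\"older derivatives, for bounded distortion. For pieces that are only $C^1$, the count is exact in the topological sense of Definitions \ref{df:att} and \ref{df:exact}.

Finally, it would be interesting to know whether attractors of several different indices can be prescribed at once, and whether a single BCB can create infinitely many chaotic attractors.

\end{document}
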